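\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\title{Recovering Hidden Nearest-Neighbor Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a ring lattice, in which every vertex is joined to its $2k$ nearest neighbors, from a complete graph with independent edge weights. Lattice edges have law $P$ and all other pairs have law $Q$. Ding, Wu, Xu and Yang determined the recovery thresholds of this model by analyzing the maximum likelihood estimator, and left open whether they can be reached efficiently when $k\ge2$. We give an $O(n^4)$-time algorithm that achieves \emph{exact recovery} down to their threshold, for arbitrary $P,Q$ and all $2\le k\le n/12$. This also removes the restriction $k\le n^{o(1)}$ from their statistical result. For every fixed $k$, we reach the threshold for \emph{almost exact recovery} in polynomial time as well. The algorithms trust an edge only when a small dense subgraph vouches for it, following the Diamond Percolation method of G\"osgens and Dreveton. Finally, we show that a filter of this kind comes arbitrarily close to the optimal error for every hidden \emph{hyperfinite} graph of bounded degree, including planar graphs and lattices, at all but countably many signal exponents.
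\end{abstract}

\section{Introduction}

Many inference problems ask for an ordering of objects, given noisy measurements of which objects are close to each other. Examples are the assembly of genome fragments from contact counts and the separation of strong ties from random acquaintances in a small-world network~\cite{WS}. The hidden nearest-neighbor model of Ding, Wu, Xu and Yang~\cite{DWXY} captures both. The $n$ vertices are placed on a ring in an unknown order. A pair at ring distance at most $k$ receives a weight with law $P$, and every other pair receives a weight with law $Q$.

The statistical limits of this model were found in~\cite{DWXY}. For $2\le k\le n^{o(1)}$, the maximum likelihood estimator finds the lattice exactly once the R\'enyi divergence of order $1/2$ between $P$ and $Q$ exceeds $\frac12\log n$ by a constant factor. Under a mild regularity condition, no estimator does so below this level. However, maximizing the likelihood is a generalization of the traveling salesman problem. For $k=1$, a linear program reaches the corresponding threshold~\cite{BDTWX}. For $k\ge2$, the question of whether the thresholds can be reached in polynomial time was left open in~\cite{DWXY}.

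This work answers the question for exact recovery, and answers it for almost exact recovery when $k$ is fixed. Our starting point is an idea that G\"osgens and Dreveton~\cite{GD} used to find small communities in the planted partition model. They keep only the edges that lie in two triangles. Sparse noise cannot produce such a diamond, so the resulting components \emph{refine} the true partition: they may be too small, but they are never wrong.

The idea fits the present problem for a specific reason. Just above the exact recovery threshold, the weights can be thresholded so that almost all lattice edges survive while the noise has density slightly below $n^{-1/2}$. This is the density at which long strings of overlapping triangles disappear from a random graph. For $k=2$, the lattice is itself such a string. We therefore replace the diamond by a long chain of diamonds.

Two further steps are needed at the sharp threshold. First, a few noise edges can splice together two distant parts of the lattice, so a long chain need not be correct. We accept a chain only if none of its steps has a plausible competitor, and we prove that the accepted chains are all arcs of the ring. Second, these arcs must be joined across the places where the evidence is weak. We show that a single minimum-cost matching joins them correctly and fills in all missing vertices. For large $k$, repeated counting of common neighbors takes the place of both steps.

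As a further application, we consider arbitrary hidden graphs of bounded degree. We identify the small subgraphs that are reliable witnesses at a given noise level. If the hidden graph can be cut into bounded pieces by deleting few edges, then no estimator can do appreciably better than keeping the edges that have such a witness.

\medskip
\noindent\textbf{Notation.} Graphs are identified with their edge sets, so $|H|$ is the number of edges, and $H[U]$ is the subgraph induced on $U$. A pair is \emph{true} if it belongs to the hidden graph $H$, and \emph{false} otherwise. The \emph{clusters} of a vertex set $U$ are the components of $H[U]$. When analyzing the ring, we name the vertices by their hidden positions in $\mathbb Z_n$. We write $\|u-v\|$ for ring distance. An \emph{arc} is a set of consecutive vertices, and $I(u,r)=\{v:\|u-v\|\le r\}$. We abbreviate ``with probability tending to one'' to w.h.p.

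\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:setting} defines the model and reviews earlier work. Section~\ref{sec:framework} describes the algorithms and the main tools. The results for the ring are in Section~\ref{sec:ring}, and those for general hidden graphs are in Section~\ref{sec:hyper}. Section~\ref{sec:discussion} lists what remains open. The longer proofs are in the appendices.

\section{Problem Setting}\label{sec:setting}

Let $T=T_n$ be a known graph on $[n]$, let $\pi$ be a uniformly random permutation, and put $H=\pi(T)$. Given $H$, the weights $w_e$ of all vertex pairs are independent, with
\[
w_e\sim P\quad\text{if }e\in H,\qquad w_e\sim Q\quad\text{otherwise}.
\]
The laws $P$ and $Q$ are known and may depend on $n$. In the \emph{nearest-neighbor model}, $T$ joins all pairs at distance at most $k$ on a ring.

Let $p,q$ be densities of $P,Q$ with respect to a common measure, and define
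\[
L_e=\log\frac{p(w_e)}{q(w_e)}\in[-\infty,\infty],\qquad \alpha_n=-2\log\int\sqrt{pq}.
\]
We write $L$ for the log-likelihood ratio of a single weight. Running times count arithmetic operations and evaluations of these functions.

\subsection{Recovery Criteria}

As in~\cite{DWXY}, an estimator $\widehat H$ achieves
\begin{itemize}
\item \emph{exact recovery} if $\widehat H=H$ w.h.p.;
\item \emph{almost exact recovery} if $\E|\widehat H\triangle H|=o(|T|)$.
\end{itemize}
More generally, the \emph{relative error} of $\widehat H$ is $\E|\widehat H\triangle H|/|T|$. The empty graph has relative error $1$.

\subsection{Related Works and Special Cases}

\noindent\textbf{Exact recovery.} For $k=1$ the hidden graph is a Hamiltonian cycle. Bagaria, Ding, Tse, Wu and Xu~\cite{BDTWX} show that the fractional $2$-factor relaxation attains the threshold $\alpha_n\sim\log n$. For $2\le k\le n^{o(1)}$, maximum likelihood succeeds when $\liminf 2\alpha_n/\log n>1$~\cite{DWXY}. That paper also studies simple efficient procedures for particular weight distributions. Our analysis of the matching step uses the usual decomposition into alternating cycles, in the spirit of~\cite{BDTWX}. The new difficulty is that the items being matched depend on the data and their costs share edges.

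\medskip
\noindent\textbf{Almost exact recovery.} For $k=o(\log n/\log\log n)$, and under a concentration assumption on $L$, the threshold is $k\,\KL(P\|Q)\sim\log n$~\cite{DWXY}. Hou and Liu~\cite{HL} study recovery thresholds for more general hidden sparse graphs.

\medskip
\noindent\textbf{Local witnesses.} Besides~\cite{GD}, common neighbors were used by Cai, Liang and Rakhlin~\cite{CLR} to estimate the neighborhoods of a small-world graph. Windows of large constant size certify local solutions of random jigsaw puzzles in~\cite{BFM}. Our general witnesses are defined through the classical strength of a graph~\cite{Cun}. A closely related condition on partitions selects the motifs that Carpentier, Giraud and Verzelen~\cite{CGV} count in block models.

\medskip
\noindent\textbf{General planted subgraphs.} Recovery of an arbitrary planted subgraph is studied in~\cite{MNSSZ,LPRZ,Hul}. In particular, \cite{LPRZ} describes the optimal error by decomposing the planted graph according to density. Our lower bound in Section~\ref{sec:hyper} uses a decomposition of a similar nature. It also uses the planting argument of~\cite{AC}, in the form that appears in~\cite{MNSZ}. The point of that section is that an efficient algorithm matches the bound.

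\section{Theoretical Framework and Algorithms}\label{sec:framework}

We first describe the basic filter, and then the two algorithms for exact recovery. An algorithm reports failure if one of its steps is undefined or if it exceeds its stated running time.

\subsection{Strength Percolation}

For $\theta>0$, call a graph with at least two vertices \emph{$\theta$-strong} if every partition of its vertex set into $s\ge2$ parts has more than $(s-1)/\theta$ edges between different parts. For example, the diamond is $\theta$-strong exactly when $\theta>3/5$. For a graph $G$, let $G^{\theta,M}$ be the union of its $\theta$-strong subgraphs with at most $M$ vertices.

\begin{algo}[Strength Percolation]\label{alg:strength}
Given constants $\theta$ and $M$, form $G=\{e:L_e\ge\theta\log n\}$ and output $G^{\theta,M}$.
\end{algo}

This takes time $O(n^M)$ for $M\ge2$. It leaves $o(n)$ false pairs, which is enough for almost exact recovery but not for exact recovery.

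\subsection{Chain Percolation}

For the rest of this section we consider the nearest-neighbor model with $k\ge2$, above the exact recovery threshold.

\begin{assumption}[Divergence]\label{ass:div}
There is a constant $\eps\in(0,1]$ such that $\alpha_n\ge(\frac12+2\eps)\log n$ for all large $n$.
\end{assumption}

We give each pair the \emph{cost}
\[
c_e=\min\Big\{3,\ \max\Big\{0,\ \frac12-\frac{L_e}{\log n}\Big\}\Big\},
\]
and write $c(F)=\sum_{e\in F}c_e$. Costs are nonnegative, so a wrong solution gains nothing by using a very convincing edge several times.

Let $r_0=\lceil5000/\eps\rceil$. The following algorithm is for $k<20r_0$. It uses the constants
\[
M=(2k+2)\lceil3/\eps\rceil,\qquad N=\lceil2/\eps\rceil M(2kM+1),\qquad \Lambda=3M\big(N+\lceil1/\eps\rceil\big).
\]

A \emph{chain} is a sequence $x_1,\dots,x_m$ of distinct vertices, and $m$ is its length. Its pairs are the $x_ix_j$ with $1\le j-i\le k$, and its cost is the total cost of these pairs. For $k=2$, a chain of length four is a diamond. A chain is \emph{straight} if it lists an arc in order, in either direction.

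A $k$-tuple $\mathbf a$ \emph{forces} a vertex $x$ if the following two conditions hold:
\begin{itemize}
\item some chain of length $M$ and cost $0$ begins with $(\mathbf a,x)$;
\item every chain of length $M$ and cost at most $1$ that begins with $\mathbf a$ continues with $x$.
\end{itemize}
An \emph{anchor} is a chain of length $M$ and cost $0$ in which, in both reading directions, each entry after the $k$th is forced by the $k$ entries before it. Its two \emph{ports} are its last $k$ entries in the two reading directions.

Given a family of disjoint anchors, a \emph{bridge} between two distinct ports $\mathbf a,\mathbf b$ is a chain of cost less than $2$ of the following form. It starts with $\mathbf a$, continues with fewer than $\Lambda$ vertices outside the anchors of the family, and ends with $\mathbf b$ reversed. We identify a bridge with its reversal.

\begin{algo}[Chain Percolation]\label{alg:chain}\leavevmode
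\begin{enumerate}
\item List the chains of length at most $M+\Lambda$ and cost less than $2$, by extending listed chains one vertex at a time.
\item Find the anchors, and greedily select a maximal vertex-disjoint family of them.
\item Find a set of bridges of minimum total cost that uses each port exactly once.
\item Output all pairs of the selected anchors and bridges.
\end{enumerate}
\end{algo}

Step~3 does not require the bridges to be disjoint or to cover all vertices. It is therefore a minimum-cost perfect matching problem on at most $n$ ports, which can be solved in time $O(n^3)$~\cite{Law}.

\subsection{Common-Neighbor Refinement}

For $k\ge20r_0$ we maintain sets $S(u)$ that approximate $I(u,r)$, and we repeatedly halve $r$. The neighborhoods of two nearby vertices differ only near their two ends. Each round locates these ends and compares the neighborhoods there.

The last round uses the following notion. Let $A,A_+,A_-$ be disjoint vertex sets, with $v\in A$. For a set $J$ of pairs between $A$ and $A_+\cup A_-$, let $d_\pm(a)$ be the number of $J$-neighbors of $a$ in $A_\pm$. We call $J$ a \emph{candidate} if:
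\begin{itemize}
\item for each sign and each integer $|j|\le3$, exactly one $a\in A$ has $d_\pm(a)=d_\pm(v)+j$;
\item the two vertices obtained for $j=1$ and $j=-1$ form the same set for both signs.
\end{itemize}
We say that $J$ \emph{nominates} these two vertices. Its likelihood is $\prod_{e\in J}p(w_e)\prod_{e\notin J}q(w_e)$, where $e$ ranges over the pairs between $A$ and $A_+\cup A_-$.

\begin{algo}[Common-Neighbor Refinement]\label{alg:common}
Adjacency refers to $G=\{e:c_e=0\}$.
\begin{enumerate}
\item Let $r$ be the number of the form $2^ir_0$ in $(k/40,k/20]$. Let $S(u)$ consist of $u$ and all vertices that have at least $2k-3r/2$ common neighbors with $u$.
\item Call $x$ \emph{borderline} for $u$ if $S(x)$ contains at least $r/2$ neighbors and at least $r/2$ non-neighbors of $u$. Let $X(u)$ be the union of $S(x)$ over these $x$.
\item If $r>r_0$, keep in $S(u)$ only those $v$ for which at most $3r/2$ vertices of $X(u)$ are adjacent to exactly one of $u,v$. Then halve $r$ and return to Step~2.
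\item For each $v$, let $A_+,A_-$ be the two components of the graph on $X(v)$ that joins $x$ to $y$ whenever $y\in S(x)$. With $A=S(v)$, choose a candidate of maximum likelihood, and join $v$ to the vertices it nominates. Output the $k$th power of the resulting cycle.
\end{enumerate}
\end{algo}

\subsection{Technical Tools for Studying Algorithm~\ref{alg:chain}}

Assumption~\ref{ass:div} says that $\E_Qe^{L/2}=\E_Pe^{-L/2}\le n^{-1/4-\eps}$. We always have $n^{-c/2}\le n^{-3/2}+n^{-1/4}e^{L/2}$. When $c>0$, we also have $n^{c/2}\le n^{1/4}e^{-L/2}$. Hence
\begin{equation}\label{eq:moments}
\E_Q\big[n^{-c/2}\big]\le2n^{-1/2-\eps},\qquad \E_P\big[n^{c/2}\,\mathbf 1\{c>0\}\big]\le n^{-\eps}.
\end{equation}
Thus two false pairs outweigh the $n$ choices of a location on the ring. The next lemma makes this precise. It is the only probabilistic input to the correctness of Algorithm~\ref{alg:chain}.

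\begin{lemma}[Local sparsity]\label{lem:sparse}
Fix $k$ and $K$, and suppose that Assumption~\ref{ass:div} holds. Then w.h.p.\ the following statements hold for every $s\le K$ and every union $U$ of $s$ arcs with at most $K$ vertices each.
\begin{enumerate}
\item[(a)] Every nonempty set $F$ of false pairs in $U$ satisfies
\[
c(F)>c(H[U])+(1+\eps)|F|-2s.
\]
\item[(b)] If $s=1$, then $c(H[U])<2$, and at most $1/\eps$ pairs of $H[U]$ have positive cost.
\end{enumerate}
\end{lemma}

The following theorem plays the role of the refinement theorem of~\cite{GD}. It also bounds the gaps between the anchors.

\begin{theorem}[Refinement]\label{thm:refine}
Fix $k\ge2$ and suppose that Assumption~\ref{ass:div} holds. Then w.h.p.\ every anchor is straight, and every arc of $\Lambda$ vertices contains an anchor.
\end{theorem}

\section{Recovery of Nearest-Neighbor Graphs}\label{sec:ring}

The theorems of this section are proved in Appendix~\ref{app:ring}.

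\subsection{Exact Recovery}

\begin{theorem}\label{thm:exact}
Let $2\le k\le n/12$, where $k$ may depend on $n$, and let $P,Q$ be any laws with
\[
\liminf_{n\to\infty}\frac{2\alpha_n}{\log n}>1.
\]
Choose $\eps$ as in Assumption~\ref{ass:div}. Run Algorithm~\ref{alg:chain} if $k<20r_0$, and Algorithm~\ref{alg:common} otherwise. This achieves exact recovery in time $O(n^4)$, where the implied constant depends only on $\eps$.
\end{theorem}

The condition is sharp by an argument of~\cite{DWXY}, which we recall. Put
\[
\beta_n=\sup_{\tau\in\mathbb R}P(L\le\tau)\,Q(L\ge\tau).
\]
Exchanging two consecutive vertices of the ring replaces two true pairs by two false pairs. With probability at least $\beta_n^2$, this does not decrease the likelihood. Each pair is involved in at most two exchanges, so at least $n/5$ exchanges involve disjoint sets of pairs. If $n\beta_n^2\to\infty$, the posterior probability of $H$ therefore tends to zero in probability, and every estimator fails w.h.p. Consequently, whenever $\log\beta_n=-(1+o(1))\alpha_n+o(\log n)$, exact recovery is impossible for $\limsup2\alpha_n/\log n<1$.

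\begin{example}
Let $P=\mathcal N(\mu,1)$ and $Q=\mathcal N(0,1)$, with $\mu^2=a\log n$. Then $\alpha_n=\mu^2/4$ and $\beta_n=n^{-a/4+o(1)}$. Exact recovery is possible in polynomial time for $a>2$ and impossible for $a<2$. For comparison, the union bound for keeping the $2k$ heaviest pairs at each vertex needs $a>8$ when $k$ is fixed.
\end{example}

\begin{example}
Suppose that we observe the union of $H$ and an Erd\H os--R\'enyi graph of density $n^{-a}$. Then $\alpha_n=a\log n$ and $\beta_n=n^{-a}$. The statistical and computational thresholds both equal $a=1/2$, for all $2\le k\le n/12$.
\end{example}

\subsection{Almost Exact Recovery}

\begin{theorem}\label{thm:almost}
Fix $k\ge1$, and suppose that $P(L\ge\theta\log n)\to1$ for some $\theta>1/k$. Then Algorithm~\ref{alg:strength} achieves almost exact recovery for a sufficiently large constant $M$. It suffices to use chains of length $M$ as witnesses, and the running time is then $O(n^{k+2})$.
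\end{theorem}

If $L/\KL(P\|Q)\to1$ in $P$-probability, the hypothesis is equivalent to
\[
\liminf_{n\to\infty}\frac{k\,\KL(P\|Q)}{\log n}>1,
\]
which is the threshold of~\cite{DWXY}. Conversely, suppose that $P(L\le\theta\log n)\to1$ for some $\theta<1/k$. A subgraph of the lattice on a bounded number $m$ of vertices has at most $k(m-1)$ edges, so it is not $(1/k)$-strong. Theorem~\ref{thm:general}(ii) below then shows that every estimator has relative error at least $1-o(1)$.

\begin{example}
For Gaussian weights with $\mu^2=a\log n$, almost exact recovery is possible in polynomial time for $a>2/k$. For $a<2/k$, no estimator is asymptotically better than the empty graph.
\end{example}

\section{Recovery of Hyperfinite Graphs}\label{sec:hyper}

We now let $T$ be any graph whose degrees are bounded by a constant. The following theorem is proved in Appendix~\ref{app:hyper}.

\begin{theorem}\label{thm:general}
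Fix $\theta>0$ and $M\ge2$.
\begin{enumerate}
\item[(i)] If $P(L\ge\theta\log n)\to1$, then the output $\widehat H$ of Algorithm~\ref{alg:strength} satisfies
\[
\E|\widehat H\triangle H|\le|T|-|T^{\theta,M}|+o(n).
\]
\item[(ii)] Fix $\eta>0$ and $\theta'>\theta$. Suppose that $P(L\le\theta\log n)\to1$, and that deleting some set of at most $\eta n$ edges from $T$ leaves components with at most $M$ vertices. Then every estimator satisfies
\[
\E|\widehat H\triangle H|\ge|T|-|T^{\theta',M}|-\Big(2+\frac5{\theta'-\theta}\Big)\eta n-o(n).
\]
\end{enumerate}
\end{theorem}

The sequence $T_n$ is \emph{hyperfinite} if for every $\eta>0$ the deletion in (ii) is possible with some $M=M(\eta)$. This holds for lattices of fixed dimension and for planar graphs of bounded degree~\cite{LT}. Define the nondecreasing function
\[
\rho(\theta)=\sup_M\ \lim_{n\to\infty}\frac{|T_n^{\theta,M}|}{|T_n|}.
\]
We assume that the inner limits exist. This is always true along a subsequence, because for each $M$ only finitely many families of witnesses occur as $\theta$ varies.

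\begin{corollary}[Optimal error in polynomial time]\label{cor:hyper}
Let $T_n$ be hyperfinite, with bounded degrees and no isolated vertices. Suppose that $L/\log n\to\theta\in(0,\infty)$ in $P$-probability, and that $\rho$ is continuous at $\theta$. Then the smallest relative error of any estimator tends to $1-\rho(\theta)$. For every $\delta>0$, a polynomial-time algorithm has relative error at most $1-\rho(\theta)+\delta+o(1)$.
\end{corollary}

\begin{proof}
Note that $|T_n|\ge n/2$. Choose $\theta_-<\theta<\theta_+$ with $\rho(\theta_+)-\rho(\theta_-)<\delta/2$. Part (i), with $\theta_-$ and a large $M$, gives the algorithm. Next apply part (ii), with $(\theta+\theta_+)/2$ in place of $\theta$, with $\theta'=\theta_+$, and with $\eta$ small. It shows that every estimator has relative error at least $1-\rho(\theta)-\delta-o(1)$. Since $\delta$ is arbitrary, both claims follow.
\end{proof}

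\begin{example}
Let $T$ be a $d$-dimensional discrete torus with equal sides. In a bounded subgraph, the edges of each direction form a forest, so $\rho(\theta)=0$ for $\theta<1/d$. For $\theta>1/d$, take $\eta<d-1/\theta$ and delete $\eta n$ edges as in (ii). More than $n/\theta$ edges remain, so Lemma~\ref{lem:pieces} yields a $\theta$-strong subgraph of bounded size. By edge-transitivity, every edge lies in such a subgraph. Hence Algorithm~\ref{alg:strength} achieves almost exact recovery down to the sharp threshold $\theta=1/d$.
\end{example}

\section{Discussion and Future Work}\label{sec:discussion}

We have shown that exact recovery of a hidden nearest-neighbor graph is possible in polynomial time down to its sharp threshold. Several related questions remain open.

\medskip
\noindent\textbf{Almost exact recovery for growing $k$.} The threshold of~\cite{DWXY} is valid for $k=o(\log n/\log\log n)$, whereas Theorem~\ref{thm:almost} needs $k$ to be fixed. We do not settle the case $k\to\infty$. Our witnesses then contain cliques of growing size, so a computational gap is plausible.

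\medskip
\noindent\textbf{Graphs that are not hyperfinite.} If the girth of $T$ tends to infinity, its bounded subgraphs are forests, and Algorithm~\ref{alg:strength} needs $\theta>1$. It would be interesting to know whether $1-\rho(\theta)$ is the best error achievable in polynomial time for every graph of bounded degree.

\medskip
\noindent\textbf{Constants and parameters.} The exponent of the running time in Theorem~\ref{thm:exact} does not depend on $\eps$, but the constant is very large. Unlike Diamond Percolation, our algorithms also need to know the model parameters. A practical version that avoids both drawbacks would be valuable.

\appendix

\section{Proofs for Section~\ref{sec:framework}}

\subsection{Proof of Lemma~\ref{lem:sparse}}

For each $s$, there are $O(n^s)$ choices of $(U,F)$. Fix one, and put $f=|F|$ and $t=(1+\eps)f-2s$. By independence, Markov's inequality and~\eqref{eq:moments},
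\[
\mathbb P\big(c(F)\le c(H[U])+t\big)
\le n^{t/2}\big(2n^{-1/2-\eps}\big)^f(1+n^{-\eps})^{|H[U]|}
=O\big(n^{-s-\eps f/2}\big).
\]
Since $f\ge1$, a union bound proves (a).

For (b), there are $O(n)$ choices of $U$. Expanding according to the set of pairs with positive cost gives
\[
\E\big[n^{c(H[U])/2}\,\mathbf 1\{c(H[U])>0\}\big]\le(1+n^{-\eps})^{|H[U]|}-1=O(n^{-\eps}).
\]
Hence $c(H[U])\ge2$ has probability $O(n^{-1-\eps})$. The probability that at least $j=\lfloor1/\eps\rfloor+1$ pairs of $H[U]$ have positive cost is $O(n^{-\eps j})=o(1/n)$. A union bound proves (b). \qed

\subsection{Two Lemmas on Chains}

Consider a chain whose vertex set has $s$ clusters and which has $f$ false pairs. The first entry of each cluster forms a false pair with each of its (up to $k$) predecessors. For $k\ge2$, this gives
\begin{equation}\label{eq:count}
f\ge2s-3,\qquad\text{and}\qquad f\ge k(s-1)\ \text{ if the first $k$ entries lie in one cluster.}
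\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $k\ge2$, and consider a chain $x_1,\dots,x_m$ with $m\ge2k+2$.
\begin{enumerate}
\item[(a)] If it has no false pair, then it is straight.
\item[(b)] If it has exactly one false pair, then this pair lies within the first $2k+2$ entries or within the last $2k+2$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each set $I_j=\{x_j,\dots,x_{j+k}\}$ is a $(k+1)$-clique of $H$, and hence an arc. Consecutive sets share $k$ vertices, so $I_{j+1}=I_j\pm1$. The sign never changes, because $I_{j+2}\ne I_j$. After rotating and reflecting the ring, we have $I_j=\{j,\dots,j+k\}$. The differences $I_j\setminus I_{j+1}$ show that $x_j=j$ for $j\le m-k-1$. The differences $I_{j+1}\setminus I_j$ show the same for $j\ge k+2$. These two ranges cover all indices.

(b) Let $x_ax_b$ be the false pair, with $a<b$, and suppose that the claim fails. By (a), both $x_1,\dots,x_{b-1}$ and $x_{a+1},\dots,x_m$ are straight. If $b\ge a+2$, they overlap. As all entries are distinct, the whole chain is then straight, which is impossible.

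If $b=a+1$, we may assume that the first of the two chains ends with $-2k-1,\dots,-1,0$. The vertex $x_b$ is not among these, and it is a true neighbor of $x_{a-1}=-1$. Thus $1\le x_b\le k-1$. The pair $x_ax_b$ is therefore true, a contradiction.
\end{proof}

A \emph{departure} is a chain of length $M$ whose first $k$ entries are straight and whose first $k+1$ entries are not.

\begin{lemma}\label{lem:depart}
A departure with $s$ clusters and $f$ false pairs satisfies $f\ge1$ and
\[
(1+\eps)f\ge2s-1+\eps.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rigid}(a) gives $f\ge1$, so the inequality holds if $f\ge2s-1$. Otherwise $s\ge2$, and~\eqref{eq:count} implies $k=2$ and $f=2s-2$. The only false pairs then join the first entry of a new cluster to its two predecessors.

Suppose that $x_j$ starts a new cluster, where $2<j<M$. The vertices $x_{j-1}$ and $x_j$ lie in different clusters, so $x_{j+1}$ forms a false pair with one of them. Hence $x_{j+1}$ also starts a new cluster. It follows that the new clusters are started by the last $s-1$ entries.

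The first $M-s+1$ entries therefore have no false pair. By Lemma~\ref{lem:rigid}(a) and the definition of a departure, $M-s+1\le5$. Thus $f\ge2(M-5)\ge2/\eps$, and $(1+\eps)f\ge f+2=2s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}

We work on the event of Lemma~\ref{lem:sparse}, with $K$ large in terms of $k$ and $\eps$. Each cluster of a chain of length at most $M$ has ring diameter less than $kM$, so it can be covered by one arc of bounded size.

\medskip
\noindent\textbf{A straight tuple can only force its straight continuation.} Suppose that a straight $k$-tuple forces another vertex. Then it begins a departure of cost $0$, while its straight extension to length $M$ has cost greater than $1$. Cover the $s$ clusters of the departure by $s$ arcs, the first of which also contains the straight extension. Lemmas~\ref{lem:sparse}(a) and~\ref{lem:depart} give
\[
0>1+(1+\eps)f-2s\ge\eps,
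\]
a contradiction.

\medskip
\noindent\textbf{Every anchor is straight.} If an anchor has $f\ge1$ false pairs, Lemma~\ref{lem:sparse}(a) and~\eqref{eq:count} give $0>(1+\eps)f-2s\ge\eps f-3$. So $f<3/\eps$ in all cases. Split the anchor into $\lceil3/\eps\rceil$ blocks of length $2k+2$. Some block has no false pair, and it is straight by Lemma~\ref{lem:rigid}(a). By the previous paragraph, straightness extends from this block in both directions.

\medskip
\noindent\textbf{Cheap departures are rare in every arc.} Call a vertex \emph{bad} if it is the first entry of a departure of cost at most $1$. We claim that every arc $I$ of $\Lambda$ vertices has fewer than $N$ bad vertices.

Suppose not, and put $t=\lceil2/\eps\rceil$. By the choice of $N$, we can greedily select departures $\Gamma_1,\dots,\Gamma_t$ of cost at most $1$ that start in $I$, such that the first entry of each is at distance greater than $kM$ from all vertices of the earlier ones. Process them in order. If $\Gamma_j$ meets an already processed chain, cut it just after its first entry in such a chain. Every pair of the resulting chain contains a vertex outside the earlier chains. Hence the processed chains have disjoint sets of pairs. Let the $j$th have $s_j$ clusters and $f_j$ false pairs.

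We cover these chains by arcs, starting from $I$. At step $j$, enlarge all existing arcs by $kM$ on both sides, and add $s'_j$ new arcs as follows.
\begin{itemize}
\item If $\Gamma_j$ meets no earlier chain, its first cluster is already covered. We take $s'_j=s_j-1$, and Lemma~\ref{lem:depart} gives $(1+\eps)f_j-2s'_j\ge1+\eps$.
\item Otherwise, the cluster of its last entry is covered as well. This cluster differs from the first one, by the choice of the starting vertex. We take $s'_j=s_j-2$, and~\eqref{eq:count} gives $f_j-2s'_j\ge2\ge1+\eps$.
\end{itemize}
Let $F$ consist of all false pairs of the processed chains. Applying Lemma~\ref{lem:sparse}(a) to the $1+\sum_js'_j$ arcs yields
\[
t\ge c(F)>(1+\eps)t-2\ge t.
\]
This contradiction proves the claim.

\medskip
\noindent\textbf{Every long arc contains an anchor.} Split $I$ into $N+\lceil1/\eps\rceil$ arcs of $3M$ vertices. By the claim and Lemma~\ref{lem:sparse}(b), one of them contains no bad vertex and no true pair of positive cost. Every straight $k$-tuple in its middle third extends to a straight chain of length $M$ and cost $0$, and begins no departure of cost at most $1$. The middle third is therefore an anchor. \qed

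\section{Proofs for Nearest-Neighbor Graphs (Section~\ref{sec:ring})}\label{app:ring}

\subsection{Proof of Theorem~\ref{thm:exact} for $k<20r_0$}

Only finitely many values of $k$ occur, so we may fix $k$. We work on the events of Lemma~\ref{lem:sparse} and Theorem~\ref{thm:refine}, with $K$ sufficiently large.

The selected anchors are disjoint arcs. By maximality, each gap between consecutive anchors has fewer than $\Lambda$ vertices. A \emph{cell} is such a gap, possibly empty, together with the two ports next to it. Different cells are at distance greater than $k$, so all pairs between them are false. Every bridge lies in the union of the cells.

Listing a cell $C$ in order gives its \emph{true bridge}, which has cost $c(H[C])<2$. The true bridges use each port once, and together with the anchors their pairs are exactly $H$. We must show that every other choice in Step~3 costs more.

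Given a set of bridges, let $F$ be the set of their false pairs. Let $\deg C$ count the endpoints of pairs of $F$ in $C$, so that a pair inside $C$ counts twice.

\begin{lemma}\label{lem:degree}
If some bridge of the set has exactly one port in $C$, then $\deg C\ge3$. Moreover, $\deg C\ge4$ in each of the following cases:
\begin{enumerate}
\item[(i)] some bridge visits $C$ and has no port in $C$;
\item[(ii)] some bridge has both ports in $C$ and is not the true bridge;
\item[(iii)] two bridges each have exactly one port in $C$, and these ports differ.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le k$, the pairs $x_ix_{i+j}$ of a bridge form $j$ paths from its first port to its last. These $k(k+1)/2\ge3$ paths have no pair in common. If exactly one port lies in $C$, every path has a pair leaving $C$. This proves the first assertion.

(i) The first entry in $C$ has $k$ predecessors outside $C$, and the last entry in $C$ has $k$ successors outside $C$. This gives $2k\ge4$ distinct false pairs.

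(ii) If the bridge leaves $C$, apply the same argument to its first and last entries outside $C$. If it stays in $C$, extend it through the anchors at both ends. This adds no false pair. The extended chain is not straight, and its first and last $2k+2$ entries lie in anchors. By Lemma~\ref{lem:rigid}, it has at least two false pairs, and these lie inside $C$.

(iii) For $k\ge3$, the paths above already give $\deg C\ge6$. Let $k=2$, and suppose that $\deg C=3$. Then both bridges have the same three pairs leaving $C$, and neither has a false pair inside $C$.

Read one of the bridges from its port in $C$. Each of its three paths crosses the boundary of $C$ exactly once. So it has an initial segment $x_1,\dots,x_j$ in $C$ and never returns, and the three pairs are
\[
x_{j-1}x_{j+1},\qquad x_jx_{j+1},\qquad x_jx_{j+2}.
\]
They determine the ordered pair $(x_{j-1},x_j)$, because $x_j$ is the vertex of $C$ that lies in two of them. This ordered pair is thus the same for both bridges.

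On the other hand, the initial segment extended backwards through its anchor has no false pair, so it is straight. The two ports point into $C$ from opposite sides. Hence $x_j=x_{j-1}+1$ for one bridge and $x_j=x_{j-1}-1$ for the other, a contradiction.
\end{proof}

\noindent\textbf{Optimality of the true bridges.} Any choice in Step~3 decomposes, together with the true bridges, into alternating cycles. Such a cycle consists of distinct cells $C_1,\dots,C_m$ and chosen bridges $B_1,\dots,B_m$, where $B_j$ joins a port of $C_j$ to a port of $C_{j+1}$ and indices are taken modulo $m$. It suffices to prove that
\begin{equation}\label{eq:cycle}
\sum_{j=1}^mc(B_j)>\sum_{j=1}^mc(H[C_j]),
\end{equation}
unless $m=1$ and $B_1$ is the true bridge. Put $m_0=\lceil1/\eps\rceil$.

Suppose first that $m\le m_0$. Let $U$ be the union of the $s$ cells visited by $B_1,\dots,B_m$, and note that $s$ is bounded. By Lemma~\ref{lem:degree}, all these cells have degree at least $4$, so $|F|\ge2s$. Since costs are nonnegative, Lemma~\ref{lem:sparse}(a) gives
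\[
\sum_jc(B_j)\ge c(F)>c(H[U])\ge\sum_jc(H[C_j]).
\]

Now suppose that $m>m_0$, and consider only $B_i,\dots,B_{i+m_0-1}$. They visit a bounded number $s>m_0$ of cells. The cells $C_i$ and $C_{i+m_0}$ have degree at least $3$, and the others have degree at least $4$. Hence $|F|\ge2s-1\ge m_0$, and
\[
(1+\eps)|F|-2s\ge\eps|F|-1\ge0.
\]
Lemma~\ref{lem:sparse}(a) now gives
\[
\sum_{j=i}^{i+m_0-1}c(B_j)>\sum_{j=i}^{i+m_0-1}c(H[C_j]).
\]
Summing over $i=1,\dots,m$ proves~\eqref{eq:cycle}.

\medskip
\noindent\textbf{Running time.} There are $O(n^s)$ chains of bounded length with $s$ clusters. By~\eqref{eq:moments} and~\eqref{eq:count}, each has cost less than $2$ with probability $O(n\cdot n^{-(2s-3)/2})$. The expected size of the list in Step~1 is thus $O(n^{5/2})$, and w.h.p.\ it is at most $n^3$. Every initial segment of a listed chain is listed, so trying $n$ extensions of each listed chain finds them all in time $O(n^4)$. Forced vertices, anchors and bridges are obtained by sorting and scanning this list. The matching takes time $O(n^3)$. \qed

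\subsection{Proof of Theorem~\ref{thm:exact} for $k\ge20r_0$}

Call the pairs of $G\triangle H$ \emph{errors}. By Markov's inequality, a true pair is an error with probability at most $n^{-\eps}$, and a false pair with probability at most $n^{-1/2-\eps}$. W.h.p., the following two properties hold.
\begin{enumerate}
\item[(E1)] There are at most $m/1000$ errors between any vertex and any arc of $m\ge r_0$ vertices.
\item[(E2)] Any two vertices have at most $r_0/1000$ common neighbors in $G\setminus H$.
\end{enumerate}
Indeed, a given vertex and arc violate (E1) with probability at most $(2n^{-\eps/1000})^m=O(n^{-5})$, and there are at most $n^3$ choices. A given pair violates (E2) with probability at most $(n^{-2\eps})^{5/\eps}=n^{-10}$.

We say that the sets $S$ are \emph{accurate at scale $r$} if $I(u,r)\subseteq S(u)\subseteq I(u,2r)$ for all $u$.

\medskip
\noindent\textbf{Step 1.} The number of common neighbors of $u\ne v$ in $H$ is within $1$ of $\max\{0,2k-\|u-v\|\}$. Consider a vertex that is a common neighbor in exactly one of $G$ and $H$. Either it is counted in (E2), or it lies in $I(u,k)\cup I(v,k)$ and forms an error with $u$ or $v$. So the count in $G$ differs from $\max\{0,2k-\|u-v\|\}$ by at most
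\[
1+\frac{4(2k+1)+r_0}{1000}\le\frac k{100}<\frac r2.
\]
The initial sets are therefore accurate at scale $r$.

\medskip
\noindent\textbf{Step 2.} Suppose that the sets are accurate at a scale $r$ with $r_0\le r\le k/20$. By (E1), there are at most $(4r+1)/1000$ errors between $u$ and any set $S(x)$. Each of $S(u+k)$ and $S(u-k)$ contains at least $r$ true neighbors and $r$ true non-neighbors of $u$. So $u+k$ and $u-k$ are borderline.

If $x$ is at distance greater than $2r$ from both, then $S(x)$ is contained in $I(u,k)$ or disjoint from it. Such an $x$ is not borderline. Consequently $X(u)=A_+\cup A_-$, where
\begin{equation}\label{eq:sides}
I(u\pm k,r)\subseteq A_\pm\subseteq I(u\pm k,4r).
\end{equation}
For every borderline $x$, the set $S(x)$ meets $S(u+k)$ or $S(u-k)$. Moreover, $A_+$ and $A_-$ are at distance at least $2k-8r>2r$. Hence they are the two components used in Step~4, up to an irrelevant exchange of names.

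\medskip
\noindent\textbf{Step 3.} Let $v\in S(u)$. By~\eqref{eq:sides}, the number of vertices of $X(u)$ that are $H$-adjacent to exactly one of $u,v$ equals $2\|u-v\|$ if $\|u-v\|\le r$, and is at least $2r$ otherwise. By (E1), passing from $H$ to $G$ changes this number by at most $4(8r+1)/1000<r/2$. So $v$ is kept if $\|u-v\|\le r/2$ and removed if $\|u-v\|>r$. The new sets are accurate at scale $r/2$. By induction, the algorithm reaches Step~4 with sets that are accurate at scale $r_0$.

\medskip
\noindent\textbf{Step 4.} Fix $v$, and let $J_0$ be the set of true pairs between $A$ and $A_+\cup A_-$. For $J_0$, the functions $j\mapsto d_\pm(v+j)$ are monotone. By~\eqref{eq:sides}, they satisfy
\[
d_\pm(v+j)=d_\pm(v)\pm j\qquad\text{for }|j|\le r_0.
\]
Thus $J_0$ is a candidate, and it nominates $v-1$ and $v+1$.

Suppose that a candidate $J$ differs from $J_0$ in at most one pair on one of the two sides. On this side, at most one vertex $v+j$ changes its degree, and it does so by one. If $|j|\le2$, its new degree equals that of a ring neighbor and is within $3$ of the new degree of $v$. This is excluded by the definition of a candidate. If $|j|\ge3$, or if no degree changes, then $J$ also nominates $v-1$ and $v+1$. A candidate with a wrong nomination therefore differs from $J_0$ in at least two pairs on each side, and in at least four in total.

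For a fixed set $Y$ of pairs, reversing the status of all pairs in $Y$ multiplies the likelihood by
\[
\exp\Big(\sum_{e\in Y\setminus H}L_e-\sum_{e\in Y\cap H}L_e\Big).
\]
The square root of this factor has expectation $e^{-|Y|\alpha_n/2}$. For $|Y|\ge4$, the factor is thus at least $1$ with probability at most $n^{-1-4\eps}$. We take a union bound over $v$ and over the $O(1)$ sets $Y$ of pairs between $I(v,2r_0)$ and $I(v+k,4r_0)\cup I(v-k,4r_0)$. This family of sets does not depend on the weights. Hence w.h.p.\ all nominations are correct, and the output is $H$.

Step~1 takes time $O(n^3)$. A round at scale $r$ takes time $O(n^2r)$, and the scales decrease geometrically. Step~4 takes constant time per vertex. The total is $O(n^3)$. \qed

\subsection{Proof of Theorem~\ref{thm:almost}}

We show that the graph of a chain of length $M$ is $\theta$-strong when $M$ is large. Partition its entries into $s\ge2$ parts, and let $f$ be the number of its pairs between different parts.

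Suppose that some $k$ consecutive entries lie in one part. Scan the chain from this block to the right, and then from this block to the left. Each time a new part is met, its entry contributes $k$ new crossing pairs, namely those to the $k$ nearest entries in the direction of the block. So $f\ge k(s-1)>(s-1)/\theta$.

Otherwise, every block of $k$ consecutive entries contains a crossing pair, so $f\ge\lfloor M/k\rfloor$. Scanning from the left also gives $f\ge k(s-k)$. For large $M$ it follows that
\[
\frac{s-1}f\le\frac1k+\frac k{\lfloor M/k\rfloor}<\theta.
\]

Every edge of the lattice lies in a straight chain of length $M$. Thus $T^{\theta,M}=T$, and Theorem~\ref{thm:general}(i) gives almost exact recovery. Its proof applies unchanged if chains of length $M$ are the only witnesses.

A chain with $s$ clusters has at least $k(s-k)$ false pairs, and each of them belongs to $G$ with probability at most $n^{-1/k}$. The expected number of chains in $G$ of length at most $M$ is therefore $O(n^k)$. W.h.p., they can all be listed in time $O(n^{k+2})$ by successive extension. \qed

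\section{Proofs for Hyperfinite Graphs (Section~\ref{sec:hyper})}\label{app:hyper}

\subsection{Proof of Theorem~\ref{thm:general}(i)}

Condition on $H$. Each edge of $H^{\theta,M}$ lies in a bounded $\theta$-strong subgraph of $H$, and this subgraph is contained in $G$ with probability $1-o(1)$. So the expected number of missed true pairs is at most $|T|-|T^{\theta,M}|+o(n)$.

Since $\E_Qe^L\le1$, a false pair lies in $G$ with probability at most $n^{-\theta}$. Consider the copies in the complete graph of $\theta$-strong graphs with at most $M$ vertices. Because $H$ has bounded degree, $O(n^s)$ of them have $s$ clusters. Those that also have $f\ge1$ false pairs contribute $O(n^{s-\theta f})$ to the expected number of false pairs in the output.

If $s=1$, this is $o(n)$. If $s\ge2$, all pairs between clusters are false, so $\theta f>s-1$, and it is again $o(n)$. There are finitely many possible values of $(s,f)$, which completes the proof. \qed

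\subsection{Proof of Theorem~\ref{thm:general}(ii)}

We use the following standard decomposition.

\begin{lemma}\label{lem:pieces}
For $\theta'>0$, the vertex set of any graph can be partitioned into \emph{pieces} with two properties. Every piece with at least two vertices induces a $\theta'$-strong graph. Any $t\ge1$ pieces have at most $(t-1)/\theta'$ edges between them.
\end{lemma}

\begin{proof}
For a partition $\mathcal P$, let $e(\mathcal P)$ be the number of edges between different parts. Among the minimizers of $\theta'e(\mathcal P)-|\mathcal P|$, choose one with the most parts. Splitting a part strictly increases this quantity, which gives the first property. Merging $t$ parts does not decrease it, which gives the second.
\end{proof}

\noindent\textbf{Side information.} Call an edge $e\in T$ \emph{loud} if $L_{\pi(e)}>\theta\log n$. The set of loud edges is independent of $\pi$, and w.h.p.\ it has at most $\eta n$ elements. We condition on such a set and reveal it. Let $R$ consist of the loud edges and the deleted edges, so that $|R|\le2\eta n$. The weights on $\pi(T\setminus R)$ now have the law $P(\,\cdot\mid L\le\theta\log n)$. Its density $g$ with respect to $Q$ satisfies $g\le2n^\theta$ for large $n$.

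Apply Lemma~\ref{lem:pieces} to $T\setminus R$. Strong graphs are connected, so every piece has at most $M$ vertices. Write each piece as an ordered tuple, and define its \emph{type} as the labeled graph that $T\setminus R$ induces on the positions of this tuple. The number of types is bounded. Call a piece \emph{pinned} if it meets an edge of $R$. At most $4\eta n$ pieces are pinned.

Let $X$ be the image under $\pi$ of the edges of $T\setminus R$ between different pieces. Then
\begin{equation}\label{eq:X}
|X|\ge|T|-|T^{\theta',M}|-2\eta n.
\end{equation}
We reveal the image of each pinned piece. For each type, we also reveal the unordered set of image tuples of the remaining pieces. This determines $H\setminus X$ and the laws of the weights on it.

Given this information, $\pi$ consists of independent uniform bijections, one for each type, from the unpinned pieces to their possible images. Let $\mu$ be the resulting law of $X$. The posterior law of $X$ is
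\[
\frac1Z\,\mu(X')\prod_{e\in X'}g(w_e),\qquad\text{where}\quad Z=\sum_{X'}\mu(X')\prod_{e\in X'}g(w_e).
\]
Here $Z$ is the likelihood ratio of the weights outside $H\setminus X$ with respect to independent $Q$-weights. Hence $\mathbb P(Z\le1/n)\le1/n$.

\medskip
\noindent\textbf{The prior is spread out.} We claim that every $S\subseteq X$ satisfies
\begin{equation}\label{eq:spread}
\mu\{X':S\subseteq X'\}\le e^{O(n)}\,n^{4\eta n-\theta'|S|}.
\end{equation}
View $S$ as a multigraph on the image tuples, and take a rooted spanning tree of each component. By Lemma~\ref{lem:pieces}, this forest has at least $\theta'|S|$ edges. So the number $j$ of unpinned tuples that are not roots is at least $\theta'|S|-4\eta n$. Let $j_\tau$ of them have type $\tau$.

Resample the bijections to obtain $X'$, and first expose the preimages of the roots. If $S\subseteq X'$, the preimage of every other tuple lies in the same component of $T\setminus R$ as the preimage of its root. This leaves at most $M^j$ assignments for the $j$ tuples, each of conditional probability at most $\prod_\tau1/j_\tau!$. Since the number of types is bounded and $n^j/j!\le e^n$,
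\[
M^j\prod_\tau\frac1{j_\tau!}\le\frac{e^{O(n)}}{j!}\le e^{O(n)}n^{-j}.
\]
This proves~\eqref{eq:spread}.

\medskip
\noindent\textbf{A posterior sample has small overlap.} Put $m=5\eta n/(\theta'-\theta)$, and let $Z_m$ be the contribution to $Z$ of the sets $X'$ with $|X'\cap X|\ge m$. The pairs of $X'\setminus X$ are false, and $\E_Qg=1$. Since $|X|=O(n)$, the bound~\eqref{eq:spread} gives
\[
\E[Z_m\mid\pi]\le\sum_{S\subseteq X,\ |S|\ge m}(2n^\theta)^{|S|}\,\mu\{X':S\subseteq X'\}\le e^{O(n)}n^{-\eta n}.
\]
Together with $\mathbb P(Z\le1/n)\le1/n$, this shows that $Z_m/Z\to0$ in probability. A sample $X'$ from the posterior therefore satisfies $\E|X\cap X'|\le m+o(n)$.

Let $\xi_e$ be the posterior probability that $e\in X$. Given all observations, $X$ and $X'$ are independent and have the same law, so $\E|X\cap X'|=\E\sum_e\xi_e^2$. Hence every estimator, even one that uses the side information, satisfies
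\[
\E|\widehat H\triangle H|\ge\E\sum_e\min\{\xi_e,1-\xi_e\}\ge\E\sum_e\xi_e(1-\xi_e)\ge|X|-m-o(n).
\]
Substituting~\eqref{eq:X} and averaging over the set of loud edges completes the proof. \qed

\end{document}
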